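\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\IP}{\mathbb P}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IC}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\I}{\mathrm I}

\title{\bf Mordell-Weil Groups of CICY Fibrations in Closed Form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We determine the Mordell-Weil group of every obvious genus-one fibration of a generic complete intersection Calabi-Yau $n$-fold (CICY), for all $n\geq3$. The group, and whether a section exists at all, can be read from the graph of the configuration matrix. This includes sections that are invisible in the ambient Picard group. Exactly twelve groups occur for fibrations with a section: $\IZ^r$ with $1\le r\le 8$, and $\IZ^r\oplus\IZ_2$ with $1\le r\le4$. Each occurs in every dimension $n\ge3$. We also show that the singular fibers in codimension one are always of type $\I_1$, $\I_2$ or $\I_4$, and we illustrate the results with threefold examples.
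\end{abstract}

\section{Introduction}

Complete intersections in products of projective spaces \cite{gh,cdls} are a large source of F-theory backgrounds. Almost all CICY threefolds and fourfolds have an ``obvious genus-one fibration'' (OGF), one that is visible as a block form of the configuration matrix \cite{ghl,scan}. For the threefolds alone, Ref.~\cite{scan} lists $139{,}597$ of them. The abelian gauge symmetry of the associated vacua is governed by the Mordell-Weil (MW) group, which that enumeration does not provide.

Anderson, Gao, Gray and Lee \cite{tools,multi} gave a procedure for finding this group in a given example. One solves necessary topological conditions for candidate divisor classes, fixes a complex structure, tests the candidates by constructing rational maps, and factorizes a discriminant. They obtained groups of rank up to four in this way. The candidates are ambient classes, so other sections can only be inferred indirectly. A complementary approach is due to Braun, Grimm and Keitel \cite{bgk1,bgk2}, who computed the toric subgroup of the MW group for fibers of codimension one and two. This subgroup depends on the fiber alone, and it can be smaller than the full group. Torsion in the Jacobians of such fibers was found in Ref.~\cite{ors}.

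In this paper we solve the problem for all OGFs of generic CICYs of dimension $n\geq3$, with no restriction on the codimension of the fiber, on flatness or on favorability. Specifically, we do the following:
\begin{enumerate}
\item Identify the origin of all sections. With one exception, they come from line bundles on the variety cut out by the fiber equations that do not vary over the base. In the exceptional case they come from a rational elliptic surface.
\item Give a necessary and sufficient condition for a section to exist, and the MW group of the Jacobian whether or not one does (Theorem~\ref{main}).
\item Classify the MW groups that occur (Corollary~\ref{twelve}). The sharp bound on the rank is eight, and an OGF with one section always has infinitely many.
\item Classify the singular fibers in codimension one (Corollary~\ref{kodaira}).
\end{enumerate}

As an illustration, consider the following threefold, fibered over the last $\IP^2$:
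\begin{equation}\label{intro}
X=\left[\begin{array}{c||ccc}
\IP^1&2&0&0\\ \IP^1&0&2&0\\ \IP^2&1&1&1\\ \IP^2&0&0&3
\end{array}\right].
\end{equation}
The first three hyperplane classes have degrees $2$, $2$ and $4$ on the fiber, so no ambient class is a candidate section. Nevertheless, Theorem~\ref{main} shows that sections exist and form the group $\IZ^3\oplus\IZ_2$.

Our bound concerns OGFs at generic complex structure. Special Calabi-Yau threefolds of rank ten \cite{gw} and twelve \cite{burek} are known, and general upper bounds are given in Ref.~\cite{gmpsw}. Corollary~\ref{twelve} shows that such ranks cannot be reached by a generic OGF in any dimension.

The paper is organized as follows. Section~\ref{graphs} sets up the combinatorics and states the result. Section~\ref{singular} treats the singular fibers, and Section~\ref{mw} completes the proof. Sections~\ref{eg1} and \ref{eg2} contain examples.

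\section{Genus-one Fibrations and Their Graphs}\label{graphs}

Let $X\subset\prod_i\IP^{n_i}$ be a CICY of dimension $n\ge3$, with configuration matrix $(a^i_j)$ obeying $\sum_j a^i_j=n_i+1$. We write $H_i$ for the hyperplane classes. The defining equations are generic, by which we mean that their coefficients are algebraically independent over $\IQ$. We adopt the usual normalization:
\begin{itemize}
\item[(N)] The matrix is not block diagonal, no column has total degree one, and no column consists of just two $1$'s in $\IP^1$ rows.
\end{itemize}
The first condition excludes products. The other two remove equations that can be solved trivially.

\subsection{Sub-configurations}

We use the diagrammatic description of CICYs \cite{gh,cdls}. The graph $\Gamma$ has a vertex for each row and each column, and $a^i_j$ edges between row $i$ and column $j$. It is connected, and every vertex has valence at least two.

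A set $J$ of columns, together with the $m_J$ rows that it meets, is a \emph{sub-configuration}. It defines a variety $X_J$ in the product $\cA_J$ of those rows, of expected dimension $d_J=\dim\cA_J-|J|$. A single row with no columns also counts as a sub-configuration. The \emph{legs} of $J$ are the $\ell_J$ edges from its rows to columns outside $J$. If the graph $\Gamma_J$ of $J$ is connected, an edge count and adjunction give
\begin{equation}\label{dim}
d_J=b_1(\Gamma_J)-1+\ell_J\ ,\qquad -K_{X_J}=\sum_{\rm legs}H_i\ .
\end{equation}
Every proper sub-configuration has a leg, and a tree has at least two. Hence $d_J\ge1$ for all $J$.

We measure the failure of favorability by $\nu(J)=b_2(X_J)-m_J$, with $\nu(\emptyset)=0$. Define $\mu$ by M\"obius inversion, so that
\begin{equation}\label{mob}
\nu(J)=\sum_{J'\subset J}\mu(J')\ .
\end{equation}
The proof of the next lemma is a Lefschetz argument in the style of Ref.~\cite{dk}.

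\begin{lemma}\label{lef}
(a) In any configuration, Calabi-Yau or not, in which all $d_J\geq1$, each $X_J$ is smooth and connected of dimension $d_J$. The hyperplane class of each of its rows is non-zero on it.

(b) For a CICY as above, $b_1(X_J)=0$, and $X_J$ is rational if $d_J\le2$. The space $H^2(X_J,\IQ)$ is spanned by hyperplane classes and by pull-backs from the surfaces $X_{J'}$ with $J'\subset J$ connected and $d_{J'}=2$. Moreover $\mu(J)=0$ unless $J$ is connected and $d_J\le2$.
\end{lemma}

\begin{proof}
Bertini's theorem gives smoothness and transversality. The product of $H_i$ with the classes of the columns of $J$ is non-zero if each factor can be assigned to a row that it involves, with row $i'$ used at most $n_{i'}$ times. Hall's marriage theorem provides such an assignment, because all $d_{J'}\ge1$. Thus $X_J$ is non-empty and $H_i\neq0$ on it.

For $J'\subset J$ let $Z_{J'}\subset\cA_J$ be the zero locus of $J'$. It is the product of $X_{J'}$ with projective spaces. The union $D$ of the $|J|$ hypersurfaces is ample and has normal crossings. Its complement is therefore affine, and $H^k(\cA_J,D;\IQ)=0$ for $k<|J|+d_J$. The Mayer-Vietoris spectral sequence
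\[
E_1^{p,q}=\bigoplus_{|J'|=p}H^q(Z_{J'},\IQ)\ \Rightarrow\ H^{p+q}(\cA_J,D;\IQ)
\]
degenerates at $E_2$ by purity of weights \cite{deligne}. Hence for $q<d_J$ there is an exact sequence
\begin{equation}\label{exact}
0\to H^q(\cA_J)\to\bigoplus_{|J'|=1}H^q(Z_{J'})\to\cdots\to H^q(X_J)\to0\ .
\end{equation}
Induction on $|J|$ with $q=0$ gives connectedness.

In (b), a sub-configuration with $d_J\le2$ has a leg, so $-K_{X_J}$ is effective and non-zero. The curves are therefore rational, and $q=1$ gives $b_1=0$ for all $J$. The surfaces are then rational by Castelnuovo's criterion. Taking $q=2$ gives the spanning statement by induction, and the alternating sum of dimensions gives $\mu(J)=0$ for $d_J\ge3$. Finally, $\nu$ is additive over connected components, so $\mu$ vanishes on disconnected sets.
\end{proof}

In particular, the Picard number of $X_J$ is $\rho(X_J)=b_2(X_J)$. For a surface it equals $10-K^2$.

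\subsection{The Graph of the Fiber}\label{fibergraph}

An OGF $X\to B$ is a block form
\begin{equation}
X=\left[\begin{array}{c||cc}\cA_F&0&\mathcal F\\ \cA_B&\mathcal B&\mathcal T\end{array}\right],\qquad B=[\cA_B||\mathcal B]\ ,
\end{equation}
in which $E=[\cA_F||\mathcal F]$ is a curve. We take the graph $\Gamma_F$ of $\mathcal F$ to be connected, since otherwise the general fiber is empty or disconnected. Eq.~\eqref{dim} then gives $b_1(\Gamma_F)=2$.

Repeatedly deleting vertices of valence one from $\Gamma_F$ leaves its \emph{core}. If some fiber rows lie outside the core, one farthest from it meets $n_i$ linear equations, which fix its coordinates as rational functions on $B$. Moving this row to the base changes $B$ birationally and does not change the generic fiber. \emph{We assume from now on that all such rows have been moved.} Then $\Gamma_F$ consists of the core and of \emph{leaves}, which are linear equations in a single core row.

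The core is made of \emph{branch vertices}, of valence three or four, joined by \emph{arcs}. It has one of three shapes:
\begin{itemize}
\item a \emph{theta}: two branch vertices joined by three arcs;
\item a \emph{figure-eight}: one branch vertex with two loops;
\item a \emph{dumbbell}: two loops joined by a bridge.
\end{itemize}
A branch vertex may be a row or a column. The other rows are \emph{link rows}, and each becomes a line once its leaves are imposed. A column \emph{lies on} an arc if it is an interior vertex of the arc or a leaf at one of its link rows. A loop of a dumbbell whose branch vertex is a row is a \emph{conic loop}. We put $s=1$ if the core is a dumbbell with a link row on its bridge, and $s=0$ otherwise.

A column of $\mathcal F$ is \emph{twisted} if it has a non-zero entry in $\mathcal T$. By (N), at least one column is twisted and every leaf is twisted. Let $J_0$ be the set of untwisted fiber columns and $Y\subset\cA_F$ their zero locus.

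For a set $J$ of fiber columns, let $C_J$ be the variety that it defines with the base coordinates held fixed. Since every row lies in the core, every subtree has at least two legs in $\Gamma_F$, and $\dim C_J\ge1$. By Eq.~\eqref{dim}, the only curves other than $E$ are rational and are of two kinds:
\begin{itemize}
\item a \emph{chain}: consecutive link rows of one arc, the columns between them, and their leaves;
\item a \emph{lasso}: one loop of a dumbbell and an initial part of the bridge, ending at the branch row of that loop or at a link row, together with all leaves at these rows.
\end{itemize}
We call the maximal ones \emph{pieces}. A theta or figure-eight has one piece for each arc containing a link row. A dumbbell has two pieces $\Pi_1,\Pi_2$, which between them contain all the rows. Pieces are disjoint unless $s=1$. In that case $\Pi_1\cap\Pi_2$ is the maximal chain $\Pi_0$ of the bridge, and $E=C_{\Pi_1}\times_{C_{\Pi_0}}C_{\Pi_2}$.

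A connected graph with one cycle and no legs has two solutions. Indeed, the hanging trees can be solved linearly, and what remains is the fixed point equation of a M\"obius map. It follows that the degree $e_J$ of $E\to C_J$ is $4$ for a chain on a bridge, and $2$ for any other chain or lasso. Thus link rows have degree $4$ on $E$ if they lie on a bridge, and degree $2$ otherwise. A branch row maps $E$ to a plane cubic, an intersection of two quadrics, or doubly onto a conic. It has degree $3$ in a theta and $4$ in the other shapes.

We will also need the following rule. Suppose that $J$ is a surface whose complement in $\Gamma_F$ is a tree. Contracting the rows of this tree one at a time \cite{cdls} merges its columns into a single one, whose class is the sum of the legs of $J$. Hence
\begin{equation}\label{anti}
\deg_E L=-K_{C_J}\cdot L\qquad\text{for all }L\in\Pic(C_J)\ .
\end{equation}

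\subsection{Statement of the Result}

Each OGF is assigned to the first of the following cases that applies to it.
\begin{itemize}
\item[I.] $\mathcal T$ has a single non-zero entry, which is a $1$ in a $\IP^1$ row. The fiber columns then define a rational elliptic surface $S\to\IP^1$, and $X=S\times_{\IP^1}B$ as in Schoen's construction \cite{schoen}.
\item[II.] There is only one twisted column, and it is a leaf. Let $\kappa$ be the degree on $E$ of its row.
\item[III.] All twisted columns lie on one arc $\gamma$, which is not a bridge, and no link row of $\gamma$ adjacent to a branch column has a leaf.
\item[IV.] All other fibrations.
\end{itemize}

In Cases I and II, let $j$ be the twisted column. We put $k=2$ if $j$ joins two link rows. If $j$ is a leaf at a link row, $k\le2$ is the number of other link rows on the same arc. Otherwise $k=0$.

In Case III we put $\epsilon=1$ if $\gamma$ contains a link row, and $\epsilon=0$ otherwise. An end of $\gamma$ is \emph{fixed} if it is a branch column, or if it is a branch row followed along $\gamma$ by an untwisted column and then by a link row with no leaves. Let $p\le2$ be the number of fixed ends.

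Finally, $u$ is the number of branch rows and $w$ is the number of arcs containing a link row. For a theta, $v$ is the number of untwisted branch columns whose three neighbors are link rows with no leaves.

\begin{theorem}\label{main}
The Mordell-Weil group of the Jacobian of $X\to B$ is $\IZ^r\oplus(\IZ_2)^s$, with $r$ as in Table~\ref{tab}. A rational section of $X\to B$ exists exactly when the table says so, and this group is then $MW(X)$.
\end{theorem}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|l|c|c|}
\hline
Case & Condition & Rank $r$ & Section\\ \hline
I & $s=0$, dumbbell, $j$ a leaf at a branch row & $6$ & yes\\
 & $s=0$, $j$ on a conic loop & $5$ & yes\\
 & $s=0$, otherwise & $8-k$ & yes\\
 & $s=1$, $j$ on the bridge & $4-k$ & yes\\
 & $s=1$, otherwise & $4$ & yes\\ \hline
II & $s=0$, dumbbell, $j$ at a branch row or on a conic loop & $4$ & yes\\
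 & $s=0$, otherwise & $9-\kappa-k$ & yes\\
 & $s=1$, $j$ on the bridge & $3-k$ & yes\\
 & $s=1$, $j$ at a branch row & $2$ & yes\\
 & $s=1$, $j$ on a loop & $3$ & yes\\ \hline
III & theta & $3+\epsilon$ & yes\\
 & figure-eight & $1+p+\epsilon$ & iff $p>0$\\
 & dumbbell, $\gamma$ a conic loop & $1-s+p$ & iff $p>0$\\
 & dumbbell, otherwise & $4-2s$ & yes\\ \hline
IV & theta & $u+w-1+v$ & iff $uw+v>0$\\
 & figure-eight & $u+w-1$ & no\\
 & dumbbell & $1-s$ & no\\ \hline
\end{tabular}
\caption{Mordell-Weil ranks and existence of sections for all OGFs.}\label{tab}
\end{table}

\begin{corollary}\label{twelve}
For each $n\ge3$, the Mordell-Weil groups of the OGFs with a section on generic CICY $n$-folds are exactly $\IZ^r$ with $1\le r\le8$ and $\IZ^r\oplus\IZ_2$ with $1\le r\le4$.
\end{corollary}

The table shows that no other groups occur. Here one uses that $u+v\le2$, and that $v>0$ forces $w=3$. All twelve groups are realized in Section~\ref{eg2}.

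\section{Singular Fiber Analysis}\label{singular}

Let $\mathcal W$ be the vector space of coefficients of all the fiber equations $P_j$, and let $\mathcal U\subset\cA_F\times\mathcal W$ be the universal curve. It is a vector bundle over $\cA_F$. We analyze its discriminant with the Cayley trick. The decomposition of a discriminant according to subsets of the equations appears, for general sparse systems, in Ref.~\cite{esterov}.

\begin{proposition}\label{disc}
The critical locus of $\mathcal U\to\mathcal W$ has codimension at least two in $\mathcal U$. Each divisorial component of the discriminant is associated to a unique set $J$ with $\dim C_J=1$, and we denote it by $\Delta_J$. At a general point of $\Delta_J$ the curve $C_J$ has one node, and the fiber is a cycle of $e_J$ rational curves. Here $e_J=1$ when $C_J=E$.
\end{proposition}

\begin{proof}
A point $y$ of a fiber is critical if $\sum_j\lambda_j\,dP_j(y)=0$ for some $\lambda\ne0$. Fix the support $J$ of $\lambda$. For given $(y,\lambda)$, each equation $P_j(y)=0$ is one linear condition on $\mathcal W$. The vanishing of the covector imposes one further independent condition for each dimension of the rows met by $J$, because $dP_j(y)$ is arbitrary along the rows of column $j$. The triples $(y,[\lambda],P)$ with support $J$ therefore form an irreducible variety of dimension $\dim\mathcal W-\dim C_J$. Since $\dim C_J\ge1$, the first claim follows, and only the $J$ with $\dim C_J=1$ can give divisors in $\mathcal W$.

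Such a divisor is the dual variety of
\[
V_J=\overline{\{(\lambda_j\,{\rm ev}_y)_{j\in J}\}}\subset\IP(\mathcal W^\vee)\ .
\]
The biduality theorem \cite[Ch.~1]{gkz} states that a variety is the dual of its dual. It also gives that, when the dual is a hypersurface, a general tangent hyperplane is tangent at a single point, and non-degenerately. The linear span of $V_J$ determines $J$, so different sets $J$ give different divisors. Non-degeneracy of the Hessian of $\sum\lambda_jP_j(y)$ in $(y,[\lambda])$ says that the corresponding point of $C_J$ is a node.

A general point of $\Delta_J$ thus has no critical points with any other support, and the singular points of $E$ are those above this node. The equations outside $J$ are still general. So there are $e_J$ such points, and $E\to C_J$ is \'etale at each. Hence $E$ is a connected curve with $e_J$ nodes and trivial dualizing sheaf, which is a cycle of length $e_J$.
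\end{proof}

The same proof applies to the family of curves $C_\Pi$, for $\Pi$ a piece or $\Pi_0$. At a general point of $\Delta_J$ this genus-zero curve is smooth if $J\not\subset\Pi$, and it has $e_J/e_\Pi$ nodes if $J\subset\Pi$.

Let $W$ be the space of coefficients of the twisted columns alone. Fixing the generic untwisted equations gives a family $U\subset Y\times W$, which is a vector bundle over $Y$. Trivializing the twisting line bundles on an open set of $B$, we obtain $X$ from $U$ by pull-back along a map to $W$. At each point of $B$, evaluation is a linear surjection from the space of twisted equations onto $W$. So loci of codimension at least two in $\mathcal W$ pull back to loci of codimension at least two, both in $W$ and in $B$. Proposition~\ref{disc} therefore describes the codimension-one fibers of $U$ and of $X$.

\begin{corollary}\label{kodaira}
The singular fibers of $X\to B$ in codimension one are of type $\I_1$ or $\I_2$ if $s=0$, and of type $\I_1$, $\I_2$ or $\I_4$ if $s=1$.
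\end{corollary}

By the standard dictionary \cite{weigand}, the non-abelian gauge algebra supported on the discriminant is a sum of copies of $\mathfrak{su}(2)$, $\mathfrak{sp}(2)$ and $\mathfrak{su}(4)$.

\section{The Mordell-Weil Group}\label{mw}

\subsection{Reduction to the Universal Family}

Write $E_X$ and $E_U$ for the generic fibers of $X\to B$ and $U\to W$. Since $\Pic(U)=\Pic(Y)$, the restriction $\Pic(Y)\to\Pic(E_U)$ is surjective. By Riemann-Roch, the sections of $U\to W$ are the degree-one elements of its image.

\begin{proposition}\label{reduce}
In Cases II--IV, pull-back identifies the sections of $U\to W$ with those of $X\to B$, and it identifies the MW groups of the two Jacobians. In Case I the same holds with $S\to\IP^1$ in place of $U\to W$.
\end{proposition}

\begin{proof}
\emph{Step 1: $\Pic(E_X)\otimes\IQ$ is spanned by $\Pic(Y)$, or by $\Pic(S)$ in Case I.}
By Lemma~\ref{lef}, it suffices to consider classes from a surface $X_J$ with $J$ connected. If $J$ meets only base rows, they are trivial on $E_X$. If $J$ meets only fiber rows, it is untwisted and they come from $Y$.

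Suppose that $J$ meets both kinds of rows. On $E$ the fiber rows are non-constant and the base rows are constant, while on $X$ the base rows are non-constant. Hence $X\to X_J$ is onto, and the base rows map $X_J$ to a curve. Let $G$ be the generic fiber of the Stein factorization of this map. Restriction from $X_J$ to $E_X$ factors through $G$.

If a fiber row of $J$ has a leg, Eq.~\eqref{dim} shows that $G$ has genus zero. Then $\Pic(G)\otimes\IQ$ is spanned by a hyperplane class. If no fiber row has a leg, $J$ contains all of $\Gamma_F$, and Eq.~\eqref{dim} forces $b_1(\Gamma_J)=2$ and $\ell_J=1$. Each edge recorded in $\mathcal T$ then leads into a separate tree in $\Gamma_J$, and each end of such a tree needs a leg. So there is only one such edge, and it ends on a row of valence two. We are in Case I, and $X_J=S$ by (N).

\emph{Step 2: connected covers stay connected.}
In Cases II--IV, let $W^\circ\subset W$ be the locus of smooth fibers, and let $W'\to W^\circ$ be a connected finite \'etale cover. We show that its pull-back to $B$ is irreducible, following the proof of Bertini's theorem in Ref.~\cite{jouanolou}.

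Let $V$ be the space of twisted equations, and let $Z$ be the pull-back of $W'$ to an open set of $B\times V$. Every twisted column involves a row that is non-constant on $B$. Hence, for general $b,b'\in B$, evaluation at these two points maps $V$ onto $W\times W$. The fiber of $Z\times_VZ$ over $(b,b')$ is therefore the product of $W'\times W'$ with an affine space, and is irreducible. Since $Z\times_VZ$ is \'etale over $B\times B\times V$, all its components dominate $B\times B$, so it is irreducible. Thus the generic fiber of $Z\to V$ is geometrically irreducible, as claimed.

In Case I the corresponding statement is that $B\to\IP^1$ has connected general fiber. A one-dimensional sub-configuration of base columns containing this $\IP^1$ would have either one leg or two. The first gives $n=2$, and the second is a path forbidden by (N). So Lemma~\ref{lef}(a) applies after fixing a point of $\IP^1$.

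\emph{Step 3.}
Let $\sigma$ be a rational point of $E_X$ or of its Jacobian. By Step 1 there is a relation $N\sigma\sim L$, with $N>0$ and $L$ defined on $U$, or on $S$ in Case I. The solutions of $Nx\sim L$ form a finite \'etale cover of the locus of smooth fibers. Its pull-back to $B$ has a component of degree one, namely $\sigma$. By Step 2, this component is the pull-back of a component of degree one. This proves surjectivity. Injectivity holds because the fibers of $X$ include generic fibers of $U$, or of $S$.
\end{proof}

\subsection{A Formula for the Rank}

Let $\Pi$ be a piece or $\Pi_0$. We write $m_\Pi$ for its number of rows, and $Y_\Pi$ for the zero locus of its untwisted columns in the product of those rows. Below, sums over $\Pi$ run over the pieces, and terms involving $\Pi_0$ are present only if $s=1$.

\begin{proposition}\label{rank}
The MW rank $r$ of the Jacobian of $U\to W$ satisfies
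\begin{equation}\label{rk}
r+1=\rho(Y)-\sum_\Pi\big(\rho(Y_\Pi)-1\big)+\big(\rho(Y_{\Pi_0})-1\big)\ .
\end{equation}
\end{proposition}

\begin{proof}
For a prime divisor $D\subset W$, let $c_D$ be the number of divisorial components of its preimage in $U$. No divisor of $U$ lies over a locus of higher codimension, since it would be contained in the critical locus. All divisors of $W$ are principal, and a principal divisor of $U$ that is vertical is pulled back from $W$. We therefore have the Shioda-Tate count
\[
r+1={\rm rk}\,\Pic(E_U)=\rho(Y)-\sum_D(c_D-1)\ .
\]
The same count for the family of genus-zero curves $C_\Pi$ gives $1=\rho(Y_\Pi)-\sum_D(c^\Pi_D-1)$. It remains to compare the two for $D\subset\Delta_J$.

If $e_J=1$, all the curves are irreducible. If $e_J=2$, then $J$ lies in a single piece $\Pi$ and not in $\Pi_0$. The two components of $E$ map onto the two components of $C_\Pi$, so $c_D=c_D^\Pi$.

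If $e_J=4$, then $J\subset\Pi_0$. The curve $C_{\Pi_0}$ has two components, and its anticanonical class has degree one on each. By Eq.~\eqref{dim}, each component is distinguished by the end row of the bridge that has degree one on it. Thus $c_D^{\Pi_0}=2$. The curve $C_{\Pi_1}$ has two nodes, and so is a string of three components. Its anticanonical class, which is that of its end row, has degree zero on the middle one. So the middle component lies over one component of $C_{\Pi_0}$, and the two outer ones lie over the other. The same holds for $C_{\Pi_2}$ with the roles exchanged. The four components of the fiber product $E$ correspond to these four outer components, so $c_D=(c_D^{\Pi_1}-1)+(c_D^{\Pi_2}-1)$.

In all cases $c_D-1=\sum_\Pi(c_D^\Pi-1)-(c_D^{\Pi_0}-1)$. Summing over $D$ gives Eq.~\eqref{rk}.
\end{proof}

Substituting Eq.~\eqref{mob}, we can write $r=r_0+\delta$, where
\begin{equation}\label{r0}
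r_0=\begin{cases}u+w-1&\text{for a theta or figure-eight},\\ 1-s&\text{for a dumbbell},\end{cases}
\qquad\quad
\delta=\sum_{\substack{J\subset J_0\\ J\text{ in no piece}}}\mu(J)\ .
\end{equation}
The proof of Proposition~\ref{rank} applies equally to $\mathcal U$, with $Y=\cA_F$. Hence the hyperplane classes span a subgroup of $\Pic(E_U)$ of rank exactly $r_0+1$. The term $\delta$ counts the contribution of non-ambient classes. By Lemma~\ref{lef}, only connected surfaces $J$ contribute to it.

\subsection{Pencils and Torsion}\label{pencils}

Suppose that $j$ is the only twisted column, and let $\Pi$ be a piece containing it, or $\Pi_0$. Then $Y_\Pi$ is a surface. Let $\mathcal L$ be the sum of the classes of the legs of $\Pi$, which has degree two on $C_\Pi$. Put $q_\Pi=\mathcal L^2$, computed on $Y_\Pi$.

For a chain, (N) implies that $Y_\Pi$ is $\IP^1\times\IP^1$, or $\IP^2$ blown up in $k$ points. For a lasso, $\mathcal L$ is the class of the end row. This gives
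\begin{equation}\label{q}
q_\Pi=\begin{cases}
4-k&\text{for a chain},\\
2&\text{for a lasso with $j$ a leaf at its end row},\\
1&\text{for any other lasso ending at a branch row},\\
0&\text{for any other lasso ending at a link row}.
\end{cases}
\end{equation}
In the last three lines the end row maps $Y_\Pi$ onto a quadric or doubly onto a plane, birationally onto $\IP^2$, and onto $\IP^1$, respectively. If $j\in\Pi_0$, exactly $k$ of the two lassos end at a $\IP^1$, so $q_{\Pi_1}+q_{\Pi_2}=4-2k$.

Now consider Case I, and let $H_t$ be the class of the base $\IP^1$. The curves $C_\Pi$ form a ruled surface over $\IP^1$ with $K^2=(H_t+\mathcal L)^2=4+q_\Pi$. Its fibers thus contain $8-K^2=4-q_\Pi$ nodes in total. Let $N_2$ and $N_4$ be the numbers of $\I_2$ and $\I_4$ fibers of $S$. By Section~\ref{singular}, an $\I_2$ fiber gives one node in one piece. An $\I_4$ fiber gives one node in $C_{\Pi_0}$ and two in each piece. We conclude the following:
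\begin{itemize}
\item If $s=0$, then $N_4=0$. We have $N_2=4-q_\Pi\le3$ if $j$ lies in a piece $\Pi$, and $N_2=0$ otherwise.
\item If $s=1$, then $N_4=k$ if $j$ lies on the bridge, and $N_4=0$ otherwise. In both situations $N_2=4-2N_4$.
\end{itemize}
The Shioda-Tate formula $r=8-N_2-3N_4$ gives the ranks listed for Case I.

The same numbers determine the torsion. A non-zero section $\sigma$ of $S$ has height
\[
2+2\,\sigma\cdot\sigma_0-\sum \frac{i(N-i)}{N}\ ,
\]
where $\sigma_0$ is the zero section and $\sigma$ meets the $i$-th component of each $\I_N$ fiber. The height vanishes exactly when $\sigma$ is torsion \cite{shioda}. For $s=0$ the sum is at most $3/2$, so there is no torsion. For $s=1$ it is at most $N_2/2+N_4=2$. A non-zero torsion section must then meet the component opposite the identity in every reducible fiber. The difference of two such sections meets only identity components, and so is zero. Hence the torsion has order at most two.

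In Cases II--IV, restrict $U$ to a general pencil in one twisted column, holding the other columns fixed. After removing trivial equations we obtain a Case I surface with the same value of $s$. Torsion injects under this restriction, so the same bounds hold.

Conversely, if $s=1$, let $h_1$ and $h_2$ be the classes of the fibers of the double covers $E\to C_{\Pi_1}$ and $E\to C_{\Pi_2}$. Both are Galois invariant, and $2h_1=2h_2$ is the pull-back of a point of $C_{\Pi_0}$. They are distinct because $E$ embeds in $C_{\Pi_1}\times C_{\Pi_2}$. Thus $\tau=h_1-h_2$ is a point of order two on the Jacobian. The torsion is therefore $(\IZ_2)^s$ in all cases.

\subsection{The Remaining Ranks}

\paragraph{Case II.} Let $H$ be the class of the row carrying $j$. The surface $Y$ has $-K_Y=H$ and $K_Y^2=\kappa$. If $j\notin\Pi$, then $Y_\Pi\cong\IP^1$ does not contribute to Eq.~\eqref{rk}. If $j\in\Pi$, then $K^2_{Y_\Pi}=(H+\mathcal L)^2=\kappa/e_\Pi+4+q_\Pi$. Hence
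\begin{equation}
r=9-\kappa-\sum_{\Pi\ni j}\Big(5-\frac\kappa2-q_\Pi\Big)+\begin{cases}k&\text{if }j\in\Pi_0,\\0&\text{otherwise}.\end{cases}
\end{equation}
Inserting Eq.~\eqref{q} gives the entries of the table.

\paragraph{The surfaces contributing in Cases III and IV.} Let $J\subset J_0$ be a connected surface lying in no piece. If one of its legs led to a leaf, adding that leaf would give a curve. This curve would either lie in a piece, or be all of $E$, which happens only in Cases I and II. So the rows of $J$ have no leaves, and $\Gamma_J$ is a proper subgraph of the core. By Eq.~\eqref{dim} there are two possibilities.
\begin{itemize}
\item[(a)] $\Gamma_J$ is a tree with three legs. If its trivalent vertex is a row, $X_J$ is $\IP^2$ blown up in one point for each column of $J$, and $\mu(J)=0$. Otherwise, by (N), $J$ is a single trilinear equation in $(\IP^1)^3$. This has $K^2=6$, and so $\mu(J)=1$. In a dumbbell it would lie in a lasso, so it contributes only in a theta.
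\item[(b)] $\Gamma_J$ has one cycle and two legs. Its complement in the core is then a path inside an arc that is not a bridge. Such a $J$ exists precisely in Case III.
\end{itemize}

\paragraph{Case IV.} Only (a) occurs. So $\delta=v$ for a theta, and $\delta=0$ for the other shapes.

\paragraph{Case III.} By (N) there is a largest surface $J_\gamma$ of type (b). It consists of all columns not lying on $\gamma$, and the first column at each fixed end that is a branch row. It contains every contributing $J$, so
\begin{equation}\label{delta}
\delta=\nu(J_\gamma)-\sum_\Pi\nu(J_\gamma\cap\Pi)+\nu(J_\gamma\cap\Pi_0)\ .
\end{equation}
Of its two legs, $p$ are at link rows and $2-p$ are at branch rows. By Eq.~\eqref{anti}, $K^2$ is the sum of the degrees of these rows on $E$. It equals $6-p$ for a theta and $8-2p$ otherwise.

For a theta or figure-eight, $J_\gamma$ has $u+(w-\epsilon)+p$ rows and contains no column of any chain. Thus $\delta=10-K^2-(u+w-\epsilon+p)$. Adding $r_0$ gives $r=3+\epsilon$ and $r=1+p+\epsilon$, respectively.

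For a dumbbell, let $\gamma$ be the loop belonging to $\Pi_1$. The piece $\Pi_2$ is untwisted, so $\nu(\Pi_2)=1-m_{\Pi_2}$. If $\Pi_0$ is present, it has no columns.
\begin{itemize}
\item If $\gamma$ is a conic loop, $J_\gamma$ has $1+p+m_{\Pi_2}$ rows. The set $J_\gamma\cap\Pi_1$ describes a blow-up of $\IP^2$ and has $\nu=0$. Eq.~\eqref{delta} gives $\delta=p$.
\item Otherwise $p=2$, and $J_\gamma$ has $2+m_{\Pi_2}$ rows. The set $J_\gamma\cap\Pi_1$ is empty for $s=0$ and is one trilinear column for $s=1$, so it has $\nu=s$. Eq.~\eqref{delta} gives $\delta=3-s$.
\end{itemize}
Adding $r_0=1-s$ completes the rank column of Table~\ref{tab}.

\subsection{Existence of Sections}\label{exist}

In a theta with $uw>0$, a branch row and a link row have degrees $3$ and $2$ on $E$. The difference of their classes has degree one and gives a section.

In every other entry where the table claims a section, $X$ maps to a rational surface with $K^2\le7$ on which $E$ is anticanonical. This is $S$ in Case I. By Eq.~\eqref{anti}, it is $Y$ in Case II, $X_{J_\gamma}$ in Case III, and a trilinear surface in Case IV. Such a surface contains a $(-1)$-curve, which has degree one on $E$.

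In the remaining entries the degrees of the hyperplane classes have a common factor. We also have $\delta=0$, with one exception: the figure-eight of Case III with $p=0$, when the loop other than $\gamma$ is a single untwisted quadric in $\IP^3$. We replace this quadric by a $\IP^1$ row and two untwisted bilinear equations. This describes the same fibration, keeps all degrees even, and makes $\delta=0$. The following lemma therefore finishes the proof of Theorem~\ref{main}.

\begin{lemma}\label{ambient}
Suppose that $\delta=0$ in Case III or IV. If $s=0$, every section is linearly equivalent on $E_X$ to an integral combination of hyperplane classes. If $s=1$, there is no section.
\end{lemma}

\begin{proof}
By Proposition~\ref{reduce} we may work with $U$. Regard the untwisted coefficients as indeterminates. The absolute Galois group of the field that they generate permutes the sections of $U$ and fixes the hyperplane classes.

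Let $s=0$ and let $\sigma$ be a section. Since $\delta=0$, a multiple of $\sigma$ is a combination of hyperplane classes. Every conjugate of $\sigma$ thus differs from it by torsion, and so equals it. Hence $\sigma$ is a section of $\mathcal U\to\mathcal W$, and its class comes from $\Pic(\mathcal U)=\Pic(\cA_F)$.

Let $s=1$. Then $r=0$, and the MW group of the Jacobian is $\{0,\tau\}$. A section $\sigma$ would satisfy $2\sigma\sim h_1$ or $2\sigma\sim h_2$, say the latter. It is then a ramification point of $E\to C_{\Pi_2}$, and so lies over one of the two branch points of $C_{\Pi_1}\to C_{\Pi_0}$. The only other section is $\sigma+\tau$. It lies over the same point, because translation by $\tau$ is the product of the two covering involutions. This branch point is therefore rational over $\IC(\mathcal W)$.

Now take a general pencil in a column of $\Pi_1\setminus\Pi_0$. By Section~\ref{pencils}, it has members at which $C_{\Pi_1}$ acquires a node while $C_{\Pi_0}$ stays smooth. The class of the end row has degree one on both components, so both map isomorphically to $C_{\Pi_0}$. The total space is smooth, so the double cover has the local form $y^2=x^2-t$. The two branch points are exchanged around $t=0$, which is a contradiction.
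\end{proof}

\section{Example 1: Threefolds from the literature}\label{eg1}

We first compare with the three elliptic threefolds analyzed in Ref.~\cite{tools}, using the notation of that paper.

For CICY \#7675 over $\IP^1\times\IP^1$, the core is a theta with $u=w=1$, and both columns are twisted. This is Case IV, and $MW=\IZ$. The fibration of the same manifold over $\IP^2$ is a theta with $u=v=0$ and $w=3$. It has no section, and its Jacobian has MW group $\IZ^2$.

For CICY \#7907, the core is a theta with $u=2$ and $w=3$. The twisted columns are two leaves at one link row. This is Case III, and $MW=\IZ^4$.

For CICY \#5075, the core is a theta with $u=w=1$ and a twisted branch column. This is Case IV, and $MW=\IZ$.

The ranks of these three elliptic fibrations agree with Ref.~\cite{tools}, as does the absence of a section over $\IP^2$. One detail of the last example should be corrected. Its MW generator was placed there in the non-favorable sector, whereas Lemma~\ref{ambient} shows that it is an ambient class modulo vertical divisors. The reason is that two of the vertical classes listed in that paper, $\cO_X(-1,1,0,0,1,0)$ and $\cO_X(1,-1,0,0,1,0)$, add up to the base class $\cO_X(0,0,0,0,2,0)$. They are therefore not independent modulo the base. The non-favorable class is fibral, and comes from the surface defined by the first, trilinear, equation.

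\section{Example 2: All twelve groups in every dimension}\label{eg2}

First take $B=\IP^{n-1}$, and twist only the last column of the fiber, by $\cO(n)$.
\begin{itemize}
\item A theta with one branch row and $w=1,2,3$, with the branch column listed last, is in Case IV and gives $\IZ^w$.
\item The fibers
\[
\left[\begin{array}{c||cc}\IP^1&1&1\\ \IP^2&2&1\end{array}\right],\qquad
\left[\begin{array}{c||ccc}\IP^4&2&2&1\end{array}\right],\qquad
\left[\begin{array}{c||cc}\IP^3&3&1\end{array}\right],\qquad
\left[\begin{array}{c||cc}\IP^1&2&0\\ \IP^2&2&1\end{array}\right]
\]
give $\IZ^4$, $\IZ^5$, $\IZ^6$ and $\IZ^7$. The first is in Case III and the others are in Case II.
\item The fiber of Eq.~\eqref{intro} is a dumbbell whose bridge is a $\IP^2$ row with one leaf. We may insert into the bridge a $\IP^1$ row and a bilinear column on $k=0,1,2$ sides of this row. This is Case II with $s=1$, and gives $\IZ^{3-k}\oplus\IZ_2$.
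\end{itemize}
Next take $B$ to be a hypersurface of bi-degree $(1,n)$ in $\IP^1\times\IP^{n-1}$, and twist one column by $\cO(1,0)$. The fibers
\[
\left[\begin{array}{c||c}\IP^2&3\end{array}\right]\qquad\text{and}\qquad
\left[\begin{array}{c||cc}\IP^1&2&0\\ \IP^1&1&1\\ \IP^1&0&2\end{array}\right]
\]
are then in Case I, and give $\IZ^8$ and $\IZ^4\oplus\IZ_2$. This completes the proof of Corollary~\ref{twelve}.

Finally, we check Eq.~\eqref{intro} against the Shioda-Tate-Wazir formula \cite{wazir}. Here $Y$ is a del Pezzo surface of degree four, a $\IZ_2\times\IZ_2$ cover of $\IP^2$ branched over two conics. The threefold is an ample divisor in $Y\times\IP^2$, so $h^{1,1}(X)=7$. A fiber is the preimage of a line, and it is of type $\I_2$ when that line is tangent to one of the conics. This gives two $\mathfrak{su}(2)$ factors. The base, the fibral divisors and the zero section account for $1+2+1$ classes, leaving $r=3$ as predicted.

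\end{document}
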